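\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\ISC}[1]{\mathsf{INTERSECT}(\mathsf{SC}_{#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{A short proof of superlinear lower bounds\\ for multipass graph processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the multipass streaming lower bounds of Guruswami and Onak. The proof also improves the bounds. It shows that a $p$-pass algorithm needs $\Omega(n^{1+1/(2p)}/p^4)$ bits of space to decide any of the following about an $n$-vertex graph:
\begin{itemize}
\itemsep=0ex
\item whether it has a perfect matching,
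\item whether two given vertices are within distance $2(p+1)$,
\item whether one given vertex can reach another along directed edges.
\end{itemize}
The original bound was $\Omega(n^{1+1/(2p+2)}/(p^{19}\log^{3/2}n))$.

As in the original work, the core is a communication lower bound for set chasing intersection. We prove it directly on a random instance. A short transcript leaves the ends of two paths nearly uniform and independent, so the protocol behaves almost the same when these paths are conditioned to meet. No message compression or error amplification is needed. The only outside tools are Pinsker's inequality and basic properties of entropy.
\end{abstract}

\section{Introduction}

A graph streaming algorithm reads the edges of its input in a fixed, adversarial order, possibly several times, and tries to store as little as it can. Extra passes help because each one lets the algorithm advance a breadth-first search by one step. Guruswami and Onak~\cite{GO16} proved that several basic problems remain hard nonetheless: with $p$ passes they require $n^{1+\Omega(1/p)}/p^{O(1)}$ space. Algorithms with $n\log^{O(1)}n$ space therefore need $\Omega(\log n/\log\log n)$ passes.

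Their main theorem is a lower bound for a communication game called set chasing intersection. It has since been applied to streaming set cover~\cite{HIMV16} and extended to randomly ordered streams~\cite{CGMV20}. Its proof is long. It combines a randomized reduction, a direct sum theorem, a new variant of message compression, and a pointer chasing bound for protocols with error $O(1/n)$. This paper replaces all of these by an argument of about two pages.

\runin{Our results.} We show that set chasing intersection with $2p$ players, $p-1$ rounds, and universe $[n]$ requires
\[
\Omega\!\left(\frac{n^{1+1/(2p-2)}}{p}\right)
\quad\text{bits, where~\cite{GO16} gives}\quad
\Omega\!\left(\frac{n^{1+1/(2p)}}{p^{16}\log^{3/2}n}\right).
\]
The problem, the speaking order, and the error probability are unchanged, and the restriction $p\le\log n/\log\log n$ is no longer needed. The reductions of~\cite{GO16}, which we include, turn this into an $\Omega(n^{1+1/(2p)}/p^4)$ space bound for $p$-pass algorithms for perfect matching, short distances, and directed reachability.

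\runin{Matchings and directed connectivity.} Both problems need $\Omega(n^2)$ space in one pass~\cite{FKMSZ05}. Assadi and Raz~\cite{AR20} proved an $n^{2-o(1)}$ bound for two passes, and Chen et al.~\cite{CKPSSY21} extended it to $o(\sqrt{\log n})$ passes. In that range their bounds are much stronger than ours. They rely on more elaborate graph constructions and do not reach $\Theta(\log n/\log\log n)$ passes. On the algorithmic side, reachability can now be decided in near-linear space and $n^{1/3+o(1)}$ passes~\cite{HLMT26}.

\runin{Shortest paths.} Feigenbaum et al.~\cite{FKMSZ08} proved an $n^{1+\Omega(1/p)}$ bound for listing the vertices at a given distance from a source. Guruswami and Onak obtained such a bound for a yes/no question about one pair of vertices. Assadi, Hoppenworth, and Sundaresan~\cite{AHS25} revisited their construction and showed that in near-linear space even a constant-factor approximation of a distance takes $\Omega(\log n/\log\log n)$ passes.

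\runin{Pointer chasing.} The classical randomized lower bound for computing the end of a chain of pointers is due to Nisan and Wigderson~\cite{NW93}, with a multiplayer version by Guha and McGregor~\cite{GM09}. It was sharpened by Yehudayoff~\cite{Yeh20} and by Mao, Yang, and Zhang~\cite{MYZ25}, and Viola~\cite{Vio25} gave a very short proof for deterministic protocols. These works do not treat the intersection problem, for which we know of no proof simpler than the original one.

\runin{Optimality of the lower bound.} Guruswami and Onak conjecture that, for a constant number $p$ of passes, the exponent in their streaming bounds can be raised to $1+1/(p+1)$. We do not settle this. Our hard distribution cannot give a better exponent than we prove, since the players can write down their entire inputs with only $O(p^2\log n)$ times more communication than our lower bound.

\runin{Paper organization.} Section~\ref{sec:overview} defines the game and explains the proof and the origin of its ingredients. Section~\ref{sec:prelims} collects elementary facts. Section~\ref{sec:tool} states the communication bound (Theorem~\ref{thm:main}) and derives the streaming bounds. Sections~\ref{sec:step1} and~\ref{sec:step2} carry out the two steps of the proof, and Section~\ref{sec:proof} combines them.

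\section{Proof overview and techniques}\label{sec:overview}

\subsection{Communication Complexity}

Players write self-delimiting messages on a shared blackboard. We allow public coins, so the lower bound covers private coins as well. The \emph{cost} $C$ of a protocol is the maximum total number of bits written. We count the answer as the last bit of the last message, which changes the cost by at most one. We write $R_{1/10}(\cdot)$ for the least cost of a protocol that errs with probability at most $1/10$ on every input.

The \emph{transcript} $\Pi$ consists of the coins followed by all the messages. A \emph{prefix} of $\Pi$ consists of the coins and a fixed number of initial messages. The coins are independent of the input, and once they are fixed $\Pi$ takes at most $2^C$ values. Hence, for a random input,
\begin{equation}\label{eq:info}
I(\text{input};\Pi)\le H(\Pi\mid\text{coins})\le C .
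\end{equation}

\subsection{The Communication Problem}

Let $[n]=\{1,\dots,n\}$. For $f:[n]\to2^{[n]}$ and $S\subseteq[n]$, put $f(S)=\bigcup_{x\in S}f(x)$. The \emph{set chasing intersection} problem $\ISC{n,p}$ of~\cite{GO16} has $2p$ players. For $i\in[p]$, player $P_i$ holds $f_i:[n]\to2^{[n]}$ and player $P_{p+i}$ holds $g_i:[n]\to2^{[n]}$. These maps define the sets
\[
A=f_1(f_2(\cdots f_p(\{1\})\cdots))\qquad\text{and}\qquad B=g_1(g_2(\cdots g_p(\{1\})\cdots)).
\]
There are $p-1$ rounds, each with speaking order $P_1,\dots,P_{2p}$. Finally $P_{2p}$ must output $1$ if $A\cap B\neq\emptyset$ and $0$ otherwise.

\subsection{Lower Bound for $\ISC{n,p}$}

\runin{Step 1: A random instance.} Each side is an overlay of $t$ random pointer chasing instances, which we call \emph{colors}. We take $t$ small enough that $A$ and $B$ are usually disjoint, so a correct protocol usually outputs $0$. Following a single color on both sides leads to endpoints $a\in A$ and $b\in B$, which coincide with probability $1/n$.

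\runin{Step 2: Some color stays hidden.} If $C\ll tn/p$, the transcript says little about a typical pointer. An induction over the rounds shows that, for some color, both $a$ and $b$ remain close to uniform given the transcript.

\runin{Conclusion.} Given the transcript, $a$ and $b$ are also independent. They therefore still coincide with probability at least about $1/n$. So the protocol usually outputs $0$ even conditioned on $a=b$, when the right answer is $1$.

\runin{Relation to earlier proofs.} The overlay of pointer chasing instances comes from~\cite{FKMSZ08,GO16}, and the plan of keeping the two endpoints uncertain comes from~\cite{GO16}. Step~2 is the Nisan--Wigderson induction, phrased in total variation distance as in the textbook of Rao and Yehudayoff~\cite{RY20}; see also~\cite{Yeh20}. Assadi and Raz~\cite{AR20} likewise hide two endpoints in total variation distance, in a two-pass argument. Dividing information among independent coordinates is standard~\cite{CSWY01,BJKS04}, and the conclusion is a corruption argument in the style of~\cite{Yao83,Raz92}.

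The saving comes from how the rare event $a=b$ is handled. Guruswami and Onak amplify the protocol to error $O(1/n)$, extract a low-information protocol for one color, and compress it by adapting~\cite{JRS03}, all while preserving that tiny error. We keep the original protocol and condition on $a=b$. Lemma~\ref{lem:collision} below shows that a small \emph{constant} distance from uniform already suffices at the scale $1/n$. Working with a random instance, in place of a worst-case reduction, also removes the need for random relabelings and for excluding functions with large preimages.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary. For a random variable $X$ on $[n]$, let
\[
\Delta(X)=\frac12\sum_{x\in[n]}\Bigl|\Pr[X=x]-\frac1n\Bigr|=1-\sum_{x\in[n]}\min\Bigl\{\Pr[X=x],\frac1n\Bigr\}
\]
be its total variation distance from uniform. We write $\Delta(X\mid Z=z)$ for this distance under the condition $Z=z$, and $\Delta(X\mid Z)$ for its expectation over $z$.

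\begin{fact}\label{fact:tv}
Let $X$ be a random variable on $[n]$.
\begin{enumerate}
\itemsep=0ex
\item[(a)] If $Z$ is a function of $Z'$, then $\Delta(X\mid Z)\le\Delta(X\mid Z')$. Equality holds if, in addition, $X$ and $Z'$ are independent given $Z$.
\item[(b)] If $h:[n]\to[0,1]$, then $\E[h(X)]\le\Delta(X)+\frac1n\sum_x h(x)$.
\end{enumerate}
\end{fact}

Part (a) holds because the law of $X$ given $Z$ is an average of its laws given $Z'$, and $\Delta$ is convex. Under conditional independence these laws coincide. Part (b) is the usual bound on a difference of expectations.

\begin{fact}[Rectangle property]\label{fact:rect}
If the players' inputs are independent, they remain independent conditioned on any prefix of the transcript.
\end{fact}

Indeed, for fixed coins, a given sequence of messages is written exactly when each player's input satisfies a condition of its own.

\subsection{Two Useful Lemmas}

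\begin{lemma}\label{lem:pinsker}
If $X_1,\dots,X_N$ are independent and uniform on $[n]$ and $I(X_1,\dots,X_N;\Pi)\le C$, then $\sum_{k=1}^N\Delta(X_k\mid\Pi)\le\sqrt{NC/2}$.
\end{lemma}
\begin{proof}
Pinsker's inequality~\cite{CT06} gives $2\Delta(X)^2\le\log n-H(X)$ for every $X$ on $[n]$. Apply it for each value of $\Pi$, and use Jensen's inequality and subadditivity of entropy:
\[
2\sum_k\Delta(X_k\mid\Pi)^2\le\sum_k\bigl(\log n-H(X_k\mid\Pi)\bigr)\le N\log n-H(X_1,\dots,X_N\mid\Pi)\le C.
\]
The claim follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:collision}
If $X$ and $Y$ are independent random variables on $[n]$, then $n\Pr[X=Y]\ge1-\Delta(X)-\Delta(Y)$.
\end{lemma}
\begin{proof}
Let $\alpha_x=\min\{n\Pr[X=x],1\}$ and $\beta_x=\min\{n\Pr[Y=x],1\}$. Their averages over $x\in[n]$ are $1-\Delta(X)$ and $1-\Delta(Y)$. Since $(1-\alpha_x)(1-\beta_x)\ge0$,
\[
n\Pr[X=Y]\ge\frac1n\sum_x\alpha_x\beta_x\ge\frac1n\sum_x(\alpha_x+\beta_x-1)=1-\Delta(X)-\Delta(Y).\qedhere
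\]
\end{proof}

\section{The Main Tool and Its Applications}\label{sec:tool}

The following theorem contains the main theorem of~\cite{GO16}.

\begin{theorem}\label{thm:main}
For all integers $n\ge10$ and $p\ge2$,
\[
R_{1/10}(\ISC{n,p})\ge\frac{n^{1+1/(2p-2)}}{13p}.
\]
\end{theorem}

The streaming bounds follow by the reductions of Guruswami and Onak.

\begin{theorem}\label{thm:stream}
Let $p\ge1$ and $n\ge62p$. A $p$-pass streaming algorithm that solves one of the following problems on $n$-vertex graphs with probability at least $9/10$ uses $\Omega(n^{1+1/(2p)}/p^4)$ bits of space.
\begin{description}
\itemsep=0ex
\item[\quad\sc Problem 1:] Decide whether given vertices $u$ and $v$ of an undirected graph are within distance $2(p+1)$.
\item[\quad\sc Problem 2:] Decide whether a given vertex $u$ of a directed graph can reach a given vertex $v$.
\item[\quad\sc Problem 3:] For even $n$, decide whether an undirected graph has a perfect matching.
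\end{description}
\end{theorem}

\begin{proof}
Take an instance of $\ISC{k,p+1}$ with $k=\lfloor(n-2)/(4p+2)\rfloor\ge10$. Build a directed graph with layers
\[
L_{p+2},\;L_{p+1},\;\dots,\;L_2,\;L_1=L'_1,\;L'_2,\;\dots,\;L'_{p+1},\;L'_{p+2}.
\]
The outer layers are $L_{p+2}=\{u\}$ and $L'_{p+2}=\{v\}$, where $u$ and $v$ both stand for the element $1$. Each of the $2p+1$ inner layers is a copy of $[k]$. Add an arc from $x\in L_{i+1}$ to $y\in L_i$ when $y\in f_i(x)$, and from $y\in L'_i$ to $x\in L'_{i+1}$ when $y\in g_i(x)$. Within $L_1$, the vertices reachable from $u$ form $A$ and those that reach $v$ form $B$. So $u$ reaches $v$ if and only if $A\cap B\ne\emptyset$, which handles Problem~2.

For Problem~1, forget the directions. A path from $u$ to $v$ has length at most $2(p+1)$ exactly when every step advances one layer, that is, when it was a directed path.

For Problem~3, replace every inner vertex $w$ by an edge $\{w^-,w^+\}$. Replace every arc $w\to z$ by the edge $\{w^+,z^-\}$, where $u^+=u$ and $v^-=v$. A directed path from $u$ to $v$, together with the edges $\{w^-,w^+\}$ for all $w$ off the path, gives a perfect matching. Conversely, a perfect matching pairs $u$ with some $w^-$. It must then pair $w^+$ with a vertex of the next layer, and so on until $v$, which traces a directed path.

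Each graph has at most $n$ vertices. Pad it to $n$ with isolated vertices, or with disjoint edges for Problem~3. Give the input-independent edges to $P_1$, and stream the edges of $P_1,\dots,P_{2p+2}$ in this order. The players simulate an algorithm with space $S\ge1$ by handing on its memory, using one round per pass. This costs at most $2p(p+1)S$ bits. By Theorem~\ref{thm:main},
\[
S=\Omega\bigl(k^{1+1/(2p)}/p^3\bigr)=\Omega\bigl(n^{1+1/(2p)}/p^4\bigr),
\]
because $k=\Omega(n/p)$ and $p^{1/(2p)}=O(1)$.
\end{proof}

\section{Step 1: A Random Instance}\label{sec:step1}

Let $t=\lfloor(n/10)^{1/(2p-2)}\rfloor\ge1$. Choose, uniformly and independently, starting points $a_p,b_p\in[n]$ and functions $f_i^c,g_i^c:[n]\to[n]$ for every $i\in[p-1]$ and every color $c\in[t]$. For all $x\in[n]$ and $i\in[p-1]$, set
\[
f_p(x)=\{a_p\},\qquad g_p(x)=\{b_p\},\qquad f_i(x)=\{f_i^c(x):c\in[t]\},\qquad g_i(x)=\{g_i^c(x):c\in[t]\}.
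\]
We regard each random choice as part of the input of the player whose map it defines. The players' inputs are then independent. The two paths of color $c$ are
\[
a_p^c=a_p,\quad a_i^c=f_i^c(a_{i+1}^c)\qquad\text{and}\qquad b_p^c=b_p,\quad b_i^c=g_i^c(b_{i+1}^c).
\]
Their endpoints satisfy $a_1^c\in A$ and $b_1^c\in B$.

\begin{lemma}\label{lem:instance}
We have $\Pr[a_1^c=b_1^c]=1/n$ for each color $c$, and $\Pr[A\cap B\ne\emptyset]\le1/10$.
\end{lemma}
\begin{proof}
Every element of $A$ is reached from $a_p$ by following one of $t^{p-1}$ sequences of colors, and likewise for $B$ and $b_p$. For a fixed pair of sequences, the two endpoints are independent and uniform, so they coincide with probability $1/n$. A union bound over all pairs gives $\Pr[A\cap B\neq\emptyset]\le t^{2p-2}/n\le1/10$.
\end{proof}

\section{Step 2: Some Color Stays Hidden}\label{sec:step2}

\begin{lemma}\label{lem:hidden}
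Let $\Pi$ be the transcript of a $(p-1)$-round protocol of cost $C$ on the random instance. Then some color $c$ satisfies
\[
\Delta(a_1^c\mid\Pi)+\Delta(b_1^c\mid\Pi)\le\sqrt{\frac{pC}{tn}}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_r$ be the transcript after $r$ rounds, so that $\Pi_0$ is the coins and $\Pi_{p-1}=\Pi$. Fix a color $c$ and an index $i\in[p-1]$, and let $r=p-i$. We claim that
\begin{equation}\label{eq:round}
\Delta(a_i^c\mid\Pi_r)\le\Delta(a_{i+1}^c\mid\Pi_{r-1})+\frac1n\sum_{x\in[n]}\Delta(f_i^c(x)\mid\Pi).
\end{equation}
The reason is that $P_i$ speaks in round $r$ before the players who determine $a_{i+1}^c$.

Let $X$ be the inputs of $P_1,\dots,P_i$ and $Y$ the inputs of all later players. Then $X$ determines $f_i^c$, and $Y$ determines $a_{i+1}^c$. Let $M$ be the transcript just after $P_i$ speaks in round $r$. By the speaking order, $M$ is a function of $(\Pi_{r-1},X)$, and $\Pi_r$ is a function of $(M,Y)$.

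Given $\Pi_{r-1}$, the inputs $X$ and $Y$ are independent (Fact~\ref{fact:rect}), and hence so are $M$ and $a_{i+1}^c$. By Fact~\ref{fact:tv}(a),
\begin{equation}\label{eq:early}
\Delta(a_{i+1}^c\mid M)=\Delta(a_{i+1}^c\mid\Pi_{r-1}).
\end{equation}
Given $M=m$, the inputs $X$ and $Y$ are again independent. Fixing $Y$ as well therefore fixes $a_{i+1}^c$ and leaves the law of $f_i^c$ unchanged. Thus $a_i^c=f_i^c(a_{i+1}^c)$ is then at distance $h_m(a_{i+1}^c)$ from uniform, where $h_m(x)=\Delta(f_i^c(x)\mid M=m)\in[0,1]$. By Fact~\ref{fact:tv}(a), and then Fact~\ref{fact:tv}(b) for each $m$,
\[
\Delta(a_i^c\mid\Pi_r)\le\Delta(a_i^c\mid M,Y)=\E\bigl[h_M(a_{i+1}^c)\bigr]\le\Delta(a_{i+1}^c\mid M)+\frac1n\sum_{x}\Delta(f_i^c(x)\mid M).
\]
Since $M$ is a function of $\Pi$, this and~\eqref{eq:early} give~\eqref{eq:round}. The same argument, splitting the players after $P_{p+i}$, proves~\eqref{eq:round} with $b$ and $g$ in place of $a$ and $f$.

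Now sum these inequalities over $i\in[p-1]$. They telescope, and $\Delta(a_p\mid\Pi_0)=\Delta(b_p\mid\Pi_0)=0$. Summing also over the colors, we get
\[
\sum_{c\in[t]}\bigl(\Delta(a_1^c\mid\Pi)+\Delta(b_1^c\mid\Pi)\bigr)\le\frac1n\sum_{c,i,x}\bigl(\Delta(f_i^c(x)\mid\Pi)+\Delta(g_i^c(x)\mid\Pi)\bigr)\le\frac1n\sqrt{ptnC}.
\]
The last step is Lemma~\ref{lem:pinsker} with~\eqref{eq:info}, applied to the fewer than $2ptn$ independent uniform values $f_i^c(x)$ and $g_i^c(x)$. Some color contributes at most a $1/t$ fraction of the total.
\end{proof}

\section{Proof of Main Tool (Theorem~\ref{thm:main})}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a protocol of cost $C$ that errs with probability at most $1/10$ on every input, and run it on the random instance. Let $c$ be the color from Lemma~\ref{lem:hidden}, and write $a=a_1^c$ and $b=b_1^c$. Let $\mathcal Z$ be the event that the protocol outputs $0$. The correct answer is $1$ whenever $a=b$, so Lemma~\ref{lem:instance} gives
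\[
\Pr[\mathcal Z]\ge0.9\cdot0.9=0.81\qquad\text{and}\qquad\Pr[\mathcal Z\text{ and }a=b]\le\frac{0.1}{n}.
\]
The event $\mathcal Z$ is determined by $\Pi$. Given $\Pi$, the endpoints $a$ and $b$ are independent by Fact~\ref{fact:rect}, as they depend on disjoint sets of players. Applying Lemma~\ref{lem:collision} for each value of $\Pi$, we obtain
\[
0.1\ge\E\bigl[\mathbf 1_{\mathcal Z}\cdot n\Pr[a=b\mid\Pi]\bigr]\ge\Pr[\mathcal Z]-\Delta(a\mid\Pi)-\Delta(b\mid\Pi)\ge0.81-\sqrt{\frac{pC}{tn}}.
\]
Hence $C\ge0.71^2\,tn/p\ge tn/(2p)$. Finally, $t\ge\frac12(n/10)^{1/(2p-2)}\ge n^{1/(2p-2)}/(2\sqrt{10})$ and $4\sqrt{10}<13$.
\end{proof}

\end{document}
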